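# Orbital stability of solitonic vortices in strips and three-dimensional channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the solitonic vortex of the Gross–Pitaevskii equation is orbitally stable in every sufficiently wide strip and every sufficiently wide circular cylinder. The perturbations are arbitrary elements of the energy space, with no symmetry. For convex cross-sections with two axes of symmetry, we find a curvature criterion that separates stability from instability. In a wide elliptic channel, the vortex line along the minor axis is stable and the one along the major axis is linearly unstable. We also prove that the black soliton minimizes the energy at fixed momentum, and is orbitally stable, up to and including the width at which the vortex bifurcates.

## 1. Introduction

Let $\Omega=\mathbb R\times S\subset\mathbb R^N$, with $N\in\{2,3\}$ and coordinates $(x,y)$ or $(x,y,z)$. We consider
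$$i\psi_t+\Delta\psi+(1-|\psi|^2)\psi=0\ \text{ in }\Omega,\qquad \partial_n\psi=0\ \text{ on }\partial\Omega. \tag{GP}$$
The energy, and the distance on the space $\mathcal E$ of finite-energy maps, are
$$E(\psi)=\int_\Omega \tfrac12|\nabla\psi|^2+\tfrac14(1-|\psi|^2)^2,$$
$$D(\psi,u)=\|\nabla(\psi-u)\|_2+\big\||\psi|^2-|u|^2\big\|_2+\|\psi-u\|_{L^2(|x|<1)}.$$

By a *solution* we mean a weak solution such that $\psi-\psi(0)\in L^\infty_{\rm loc}(\mathbb R;H^1)\cap C(\mathbb R;L^2)$ and $E(\psi(t))\le E(\psi(0))$. Galerkin approximation gives one for every datum in $\mathcal E$. Our theorems apply to all such solutions, so uniqueness plays no role.

Let $\mathcal G$ be the group generated by phase shifts, translations in $x$ and, if $S$ is a disc, rotations of $S$. Put $\operatorname{dist}(\psi,u)=\inf_{\gamma\in\mathcal G}D(\gamma\psi,u)$. A stationary solution $u$ is *orbitally stable* if $\sup_t\operatorname{dist}(\psi(t),u)\to0$ as $D(\psi(0),u)\to0$. It is *linearly unstable* if the linearized equation has a solution $e^{\sigma t}w$ with $\sigma>0$ and $0\ne w\in H^1$.

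The black soliton is $T=\tanh(x/\sqrt2)$. To describe the vortex, take $S=d\Sigma$, where:

- if $N=2$, then $\Sigma=(-1,1)$;
- if $N=3$, then $\Sigma$ is a smooth bounded convex domain, symmetric in $y$ and in $z$, with $(0,\pm1)\in\partial\Sigma$. We write $k$ for the curvature of $\partial\Sigma$ at these two points.

Let $d_c=\sqrt{2\lambda}$, where $\lambda$ is the least Neumann eigenvalue of $\Sigma$ on functions odd in $y$. For $d>d_c$, Aftalion and Nguyen [1, Theorems 1.1, 1.5 and §3.1] construct the *solitonic vortex* $u_d=U+iV\in T+H^1$. Up to an isometry of the target, it is a smooth stationary solution with the following properties:

- $|u_d|<1$, $E(u_d)\le E(T)$, and $u_d$ is even in $z$;
- $U$ is odd in $x$, even in $y$, and positive for $x>0$;
- $V$ is even in $x$, odd in $y$, and positive for $y>0$.

Its zero set is $\{x=y=0\}$. These are the only facts about $u_d$ that we take from [1].

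### Previous results

Aftalion and Sandier [2] constructed the vortex in wide strips, and Aftalion, Gravejat and Sandier [3] constructed it near $d_c$. Travelling solitonic waves were recently constructed perturbatively in [4]. The vortex minimizes $E$ under symmetry constraints, but in the strip it is a saddle point without them [1]. The introduction of [1] poses two dynamical problems: orbital stability of the soliton for small widths, and of the vortex for large widths.

Orbital stability is known for the black soliton on the line [5, 6], for the degree-one vortex in the plane [7], and for slow vortex pairs in the plane [8]. On $\mathbb R\times\mathbb T$, de Laire, Gravejat and Smets [9] proved that minimizers at fixed momentum exist, and that they are planar solitons below a non-explicit critical period. Linear transverse instability of $T$ is classical [10].

To my knowledge, stability of the solitonic vortex under general perturbations was not known for any width, in either dimension.

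### New results

**Theorem 1 (the vortex).**

**(a)** Suppose that $N=2$, or that $\Sigma$ is the unit disc, or that $N=3$ and $k<1$. Then $u_d$ is orbitally stable for all sufficiently large $d$. More precisely, there are $\varepsilon,C>0$, depending on $d$, such that every solution with $D(\psi(0),u_d)\le\varepsilon$ satisfies
$$\sup_{t\in\mathbb R}\operatorname{dist}(\psi(t),u_d)\le C\,D(\psi(0),u_d).$$

**(b)** If $N=3$ and $k>1$, then $u_d$ is linearly unstable for all sufficiently large $d$.

**(c)** For the strip and the circular cylinder, the conclusion of (a) also holds for all $d$ in some interval $(d_c,d_1)$.

For the ellipse $y^2/a^2+z^2<1$ one has $k=a^{-2}$. Thus Theorem 1 selects the minor axis, in agreement with the orientation observed in the experiment [11].

**Theorem 2 (the soliton).** Let $S$ be any bounded smooth connected cross-section, and let $\mu$ be its first positive Neumann eigenvalue. Let $P$ be the momentum, defined in (2.1).

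**(a)** If $\mu\ge\frac12$, then $T$ is the unique minimizer of $E$ on $\{P=\pi\}$ up to $\mathcal G$, and it is orbitally stable.

**(b)** If $\mu<\frac12$, then $T$ is not such a minimizer, and it is linearly unstable.

**(c)** In a strip with $d\le d_c=\pi/\sqrt2$, every nonconstant stationary solution with $E\le E(T)$ belongs to $\mathcal GT$.

For the strip and the circular cylinder, $\mu\ge\frac12$ means exactly $d\le d_c$. Part (b) is essentially known and is included to show sharpness. The proofs of (a) and (b) also apply when $S$ is a circle. They identify the critical period of [9] at the momentum of the black soliton as $2\sqrt2\,\pi$. Part (c) proves, without symmetry assumptions, the case $d\le d_c$ of the least-energy conjecture stated after Remark 1.4 in [1].

We do not prove stability of the vortex at intermediate widths. Section 4 reduces that question to an inequality in a single parity class.

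### Method

Write $W=1-|u|^2$. The Hessian of $E$ at a stationary solution $u$ is
$$L(w)=Q(w)+2\int(u\cdot w)^2,\qquad Q(w)=\int|\nabla w|^2-W|w|^2 .$$
The maximum principle controls three of its four parity classes at every width. The fourth class contains the sideways displacements $\xi(z)$ of the vortex line. For these, $L$ behaves like
$$\pi\log d\,\Big(\int_{-d}^d\xi'^2-\frac kd\big(\xi(d)^2+\xi(-d)^2\big)\Big),$$
and conservation of momentum essentially imposes $\int\xi=0$. We make this rigorous by decomposing along the exact Jacobi field $\partial_yu_d$. As a result, only rough asymptotics of $u_d$ are needed.

The scalar form $Q$ is not sufficient here. By Proposition 5.1, $W$ converges locally as $d\to\infty$ to a potential asymptotic to $r^{-2}$. In the plane, $-\Delta-r^{-2}$ is negative on each of the functions $\sin(\frac12\log(r/R))\mathbf 1_{R<r<e^{2\pi}R}$. So the number of negative directions of $Q$ tends to infinity with $d$. In particular, Lemma 2.11 of [1], which asserts that $Q\ge0$ on a hyperplane, cannot hold for large $d$. We use neither that lemma nor the mountain-pass statement deduced from it.

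## 2. Preliminaries

For $a,b\in\mathbb C$, let $a\cdot b=\operatorname{Re}(\bar ab)$ and $a\times b=\operatorname{Im}(\bar ab)$. Brackets $\langle\cdot\rangle$ denote averages over $S$. We fix a smooth cutoff $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Compactly supported functions need not vanish on $\partial\Omega$.

**Momentum.** For $\psi\in\mathcal E$, write $\psi=\zeta(x)+\phi$ with $\zeta=\langle\psi\rangle$. By Poincaré's inequality $\phi\in H^1$. Also $1-|\zeta|^2=\langle1-|\psi|^2\rangle+\langle|\phi|^2\rangle\in L^2$ and $\zeta'\in L^2$, so $|\zeta|\to1$ at infinity. For large $R$, define modulo $2\pi$
$$P(\psi)=\int_{\mathbb R}\langle\phi\times\phi_x\rangle+\int_{-R}^R\zeta\times\zeta'-[\arg\zeta]_{-R}^R-\int_{|x|>R}(1-|\zeta|^2)\frac{\zeta\times\zeta'}{|\zeta|^2}. \tag{2.1}$$
Up to normalization, this is the untwisted momentum of [5, 9]. It is independent of $R$, continuous for $D$, and invariant under $\mathcal G$ and under dilations of $x$. By parity, $P(T)=P(u_d)=\pi$. We write $|P-\pi|$ for the distance in $\mathbb R/2\pi\mathbb Z$.

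Every solution conserves $P$. Indeed, for $w\in H^1$,
$$P(\psi+w)-P(\psi)=|S|^{-1}\int(2w\times\psi_x+w\times w_x).$$
Let $F=(1-|\psi|^2)\psi\in L^\infty_{\rm loc}(\mathbb R;L^2)$, and denote mollification in $x$ by a superscript $\epsilon$. Then
$$\tfrac{d}{dt}P(\psi^\epsilon)=-2|S|^{-1}\int(\Delta\psi^\epsilon+F^\epsilon)\cdot\psi^\epsilon_x .$$
The first term vanishes, and the second tends to a multiple of $\int F\cdot\psi_x=0$.

**Strong convergence.** By weak lower semicontinuity of both terms in $E$,
$$\psi_n\to\psi\text{ in }L^2_{\rm loc},\quad\limsup E(\psi_n)\le E(\psi)\quad\Longrightarrow\quad D(\psi_n,\psi)\to0. \tag{2.2}$$

**Decay.** We have $u_d\to\pm1$ uniformly as $x\to\pm\infty$. Since $\langle V\rangle=0$, the inequality $\langle V^2\rangle''\ge\mu\langle V^2\rangle$ holds on cross-sections where $W\le\mu/2$. Also
$$(-\Delta+U(1+U))(1-U)=UV^2 .$$
The maximum principle and elliptic estimates show that $u_d\mp1$ and its derivatives decay exponentially as $x\to\pm\infty$.

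**Energy expansion.** Let $u=u_d$ or $u=T$. For $\psi=u+w\in\mathcal E$ we have, as in [6], the exact identity
$$E(\psi)-E(u)=\tfrac12Q(w)+\tfrac14\big\||\psi|^2-|u|^2\big\|_2^2 . \tag{2.3}$$
Let $X$ be the Hilbert space with squared norm $\|\nabla w\|_2^2+\|u\cdot w\|_2^2+\|w\|^2_{L^2(|x|<1)}$. By Hardy's inequality, the first and third terms control $\|w/(1+|x|)\|_2$. Hence compactly supported functions are dense in $X$, and both $\int W|w|^2$ and
$$\ell(w)=\int_\Omega w\times u_x$$
are weakly continuous. We write $Mw=-Ww+2(u\cdot w)u$ and $\mathcal L=-\Delta+M$. The linearization of (GP) is $w_t=-i\mathcal Lw$.

The next lemma is essentially contained in [1].

**Lemma 2.1.** Let $\mu\ge\frac12$. If $\langle\psi\rangle(0)=0$ and $E(\psi)\le E(T)$, then $\psi=c_\pm T$ on $\{\pm x>0\}$, with $|c_\pm|=1$.

*Proof.* Let $Q_T$ be the form $Q$ at $T$. If $w=0$ on $\{x=0\}$, then $Q_T(w)\ge\int T^2|\nabla(w/T)|^2$. Moreover $-\partial_x^2-\operatorname{sech}^2(x/\sqrt2)\ge-\frac12$, with ground state $\operatorname{sech}(x/\sqrt2)$. So for $w=\psi-T$,
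$$Q_T(w)=Q_T(\langle w\rangle)+Q_T(w-\langle w\rangle)\ge0 .$$
Now (2.3) gives $|\psi|=|T|$ and $Q_T(w)=0$. Thus $w=0$ on $\{x=0\}$, and $w/T$ is constant on each side. ∎

## 3. Criteria for stability and instability

Let $u=u_d$. Let $K$ be the tangent space to $\mathcal Gu$. It is spanned by $iu$, $u_x$ and, for the disc, $u_\vartheta:=zu_y-yu_z$.

**Proposition 3.1.** Suppose that
$$L(w)\ge0\text{ for all }w\in X\text{ with }\ell(w)=0,\text{ with equality only for }w\in K. \tag{H}$$
Then the stability estimate of Theorem 1(a) holds.

*Proof.* **Step 1: the momentum.** Let $\varepsilon=D(\psi,u)$ be small and $w=\psi-u$. We claim that for every large $R$,
$$P(\psi)-\pi=2|S|^{-1}\ell(w)+O(\varepsilon e^{-cR})+O_R(\varepsilon^2). \tag{3.1}$$
The first term in (2.1) is a bounded quadratic form on $H^1$. The next two are smooth functions of $\zeta\in H^1(-R,R)$. Expanding these three terms and integrating by parts gives the right side of (3.1).

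For the last term, note that $\||\zeta|^2-\langle u\rangle^2\|_2\le C\varepsilon$. With the uniform Hölder continuity of $\zeta$, this gives $\frac12\le|\zeta|\le2$ on $|x|\ge R$. Since $\langle u\rangle$ is real,
$$\zeta\times\zeta'=\langle w\rangle\times\langle u\rangle'+\zeta\times\langle w\rangle',$$
which is $O(\varepsilon)$ in $L^2(|x|>R)$. So the last term in (2.1) is $O(\varepsilon e^{-cR}+\varepsilon^2)$. This proves (3.1).

**Step 2: coercivity.** We claim that there are $\varepsilon_0,C>0$ such that
$$\operatorname{dist}(\psi,u)^2\le C\big[(E(\psi)-E(u))_++|P(\psi)-\pi|^2\big]\quad\text{if }\operatorname{dist}(\psi,u)\le\varepsilon_0. \tag{3.2}$$
Otherwise there are $\psi_n$ with $0<\operatorname{dist}(\psi_n,u)\to0$ for which the bracket is $o(\operatorname{dist}(\psi_n,u)^2)$. By the implicit function theorem, we may act by $\mathcal G$ so that $\varepsilon_n=D(\psi_n,u)\to0$ and $\psi_n-u$ is $L^2$-orthogonal to $e^{-x^2}K$.

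Put $w_n=(\psi_n-u)/\varepsilon_n$ and $\eta_n=(|\psi_n|^2-|u|^2)/\varepsilon_n$. Along a subsequence, $w_n\to w$ in $L^2_{\rm loc}$, while $\nabla w_n\rightharpoonup\nabla w$ and $\eta_n\rightharpoonup2u\cdot w$ in $L^2$. So $w\in X$. Letting $n\to\infty$ and then $R\to\infty$ in (3.1) gives $\ell(w)=0$. By (2.3),
$$\limsup\big(\|\nabla w_n\|_2^2+\tfrac12\|\eta_n\|_2^2\big)\le\int W|w|^2 .$$
Hence $L(w)\le0$, and (H) together with the orthogonality gives $w=0$. The last display then contradicts the normalization $\|\nabla w_n\|_2+\|\eta_n\|_2+\|w_n\|_{L^2(|x|<1)}=1$.

**Step 3: the dynamics.** Let $\nu(\psi)=\inf_\gamma\|e^{-|x|}(\gamma\psi-u)\|_2$. Then $\nu\le C\operatorname{dist}(\cdot,u)$, and $t\mapsto\nu(\psi(t))$ is continuous. By (2.2), there is $\beta>0$ such that $\nu(\psi)\le\beta$ and $E(\psi)\le E(u)+\beta$ imply $\operatorname{dist}(\psi,u)\le\varepsilon_0$.

By (2.3) and (3.1), the bracket in (3.2) is at most $CD(\psi(0),u)^2$ at all times. So $\operatorname{dist}(\psi(t),u)\le CD(\psi(0),u)$ as long as $\nu(\psi(t))\le\beta$. For small data this forces $\nu(\psi(t))\le\beta/2$, and continuity concludes the proof. ∎

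**Lemma 3.2.** Let $u=u_d$ or $u=T$. Let $Y$ be a closed real subspace of $H^1(\Omega)$ such that $Y$ and $iY$ are $L^2$-orthogonal and reduce the Neumann operator $\mathcal L$. If $L$ is $H^1$-coercive on $iY$ and takes a negative value on $Y$, then $u$ is linearly unstable.

*Proof.* Let $A$ be the restriction of $\mathcal L$ to $iY$, and put $B(w)=\int A^{-1}(iw)\cdot iw$ for $w\in Y$. Cauchy–Schwarz gives $\|w\|_2^2\le C\|w\|_{H^1}B(w)^{1/2}$. Hence $L(w)\ge\frac12\|w\|_{H^1}^2-CB(w)$.

So $\inf_{B=1}L=-\sigma^2$ is finite and negative. A weak limit $w$ of a minimizing sequence satisfies $L(w)\le-\sigma^2$ and $B(w)\le1$, and is therefore a minimizer. With $w'=A^{-1}(iw)$, its Euler–Lagrange equation reads $-i\mathcal Lw=\sigma^2w'$. Since $-i\mathcal Lw'=w$, the function $w+\sigma w'\ne0$ is a growing mode. ∎

## 4. Reduction to one parity class

Decompose $w=w_1+iw_2$ according to parity in $(x,y)$.

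| class | $w_1$ | $w_2$ | example |
|---|---|---|---|
| I | odd, even | even, odd | $u$ |
| II | even, odd | odd, even | $iu$ |
| III | even, even | odd, odd | $u_x$ |
| IV | odd, odd | even, even | $u_y$ |

When $N=3$, superscripts $+$ and $-$ denote the parts that are even and odd in $z$. When $N=2$, we set $\mathrm{IV}^+=\mathrm{IV}$. All these subspaces of $X$ are $L$-orthogonal, and $\ell$ vanishes on each of them except $\mathrm{IV}^+$.

**Proposition 4.1.** For every $d>d_c$, the form $L$ is nonnegative on I, II and III, with null spaces $\{0\}$, $\mathbb R\,iu$ and $\mathbb Ru_x$ respectively. For the disc, it is also nonnegative on $\mathrm{IV}^-$, with null space $\mathbb Ru_\vartheta$. Moreover $U_x\ge0$.

*Proof.* **Classes I and II.** Minimize $Q(\varphi)/\int W\varphi^2$ over real functions with $\nabla\varphi\in L^2$ that are odd in $x$. The minimum is attained. Every minimizer has a strict sign on $\{x>0\}$, so it is not $W$-orthogonal to the null solution $U$. Hence the minimum is zero and is attained only by multiples of $U$. The same holds for functions odd in $y$, with $V$ in place of $U$.

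So $L\ge0$ on I and II. A null vector has the form $\alpha U+i\beta V$ or $\alpha V+i\beta U$, and satisfies $u\cdot w=0$. This leaves only the multiples of $iu$.

**Class III.** Let $h=u_x$. On $\mathcal Q=\Omega\cap\{x,y>0\}$, define $p=(\min(h_1,0),\max(h_2,0))$. Then $p_1=0$ on $\{x=0\}$, and $p_2=0$ on $\{xy=0\}$. So $p$ extends by reflection both to class III and to class I.

Denote by $L_{\mathcal Q}$ the form integrated over $\mathcal Q$. The first extension gives $L_{\mathcal Q}(h,p)=0$. Therefore
$$L_{\mathcal Q}(p)=-L_{\mathcal Q}(h-p,p)=-2\int_{\mathcal Q}UV\,(h_1^+h_2^++h_1^-h_2^-)\le0 .$$
The second extension now gives $p=0$. Thus $h_1\ge0\ge h_2$ in $\mathcal Q$.

Let $w$ minimize $L/\int W|w|^2$ on III. Replacing $w$ by $\tilde w=(|w_1|,-|w_2|)$ on $\mathcal Q$ does not increase $L$, and strictly decreases it unless $w_1w_2\le0$. So $\tilde w$ is also a minimizer. Its equation is a cooperative system for $(|w_1|,|w_2|)$, with coupling coefficient $2UV>0$. By the strong maximum principle, neither component vanishes in $\mathcal Q$.

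Hence $w=\pm\tilde w$, and $w$ is not $W$-orthogonal to $h$. So the minimum is zero and the null space is $\mathbb Rh$.

**Class $\mathrm{IV}^-$ for the disc.** Repeat the argument on $\mathcal Q\cap\{z>0\}$ with $h=-u_\vartheta$, which is a Neumann solution of $\mathcal Lh=0$. Here $h_1=0$ on $\{xyz=0\}$, $h_2=0$ on $\{z=0\}$, and $h_2=-zV_y\le0$ on $\{y=0\}$. So $p$ extends both to $\mathrm{IV}^-$ and to I, as required. ∎

Consequently, (H) follows from
$$L(w)>0\quad\text{for all }w\in\mathrm{IV}^+\setminus\{0\}\text{ with }\ell(w)=0, \tag{4.1}$$
together with positivity of $L$ on $\mathrm{IV}^-\setminus\{0\}$ when $N=3$ and $\Sigma$ is not the disc.

### Proof of Theorem 1(c)

By Lemma 2.1 and the parity and sign conditions, $u_d\to T$ locally smoothly as $d\downarrow d_c$. Since $U_x\ge0$, $W$ is small for large $|x|$, uniformly in $d$. So the exponential decay of Section 2 is uniform.

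Suppose that (4.1) fails along a sequence $d\downarrow d_c$, and normalize the offending functions by $\int W|w|^2=1$. After rescaling the cross-sections, we obtain a weak limit $w\neq0$ with the parities of $\mathrm{IV}^+$ such that
$$Q_T(w)\le0,\qquad\int T'w_2=0 .$$
We split $Q_T(w)$ into three parts, each positive unless the corresponding function vanishes.

- The function $w_1$ is odd in $x$. It is also odd in $y$, so it is not a nonzero multiple of $T$.
- The function $w_2-\langle w_2\rangle$ is even in the transverse variables. So it involves only transverse eigenvalues strictly larger than $\frac12$.
- For $\varphi=\langle w_2\rangle$, use the variable $\tau=T(x)$. The form becomes a positive multiple of $\int_{-1}^1[(1-\tau^2)\varphi_\tau^2-2\varphi^2]\,d\tau$. Here $\varphi$ is even and has mean zero, so only Legendre eigenvalues $\ge6$ occur.

This contradicts $Q_T(w)\le0$. Proposition 3.1 completes the proof. ∎

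## 5. The vortex in a wide channel

Let $(r,\theta_0)$ be polar coordinates in the $(x,y)$-plane, and put $r_+=1+r$. Let $u_0=U_0+iV_0=f(r)e^{i\theta_0}$ be the planar degree-one vortex, and $W_0=1-f^2$. We use the standard facts [12] that $f/r$ is smooth and positive, that $0<f'<f/r$ for $r>0$, and that at infinity
$$f=1-\tfrac1{2r^2}+O(r^{-4}),\qquad |f'|+|f''|=O(r^{-3}).$$

**Proposition 5.1.** Let $u=u_d$.

**(a)** $\sup_{r\ge R}(W+|\nabla u|)\to0$ as $R,d\to\infty$.

**(b)** There are $\delta_0,C>0$ and $\epsilon_d\to0$ such that, for large $d$ and $r\le\delta_0d$, we have $|\nabla W|\le Cr_+^{-3}$ and
$$\sum_{j=0}^2r_+^j|\nabla^j(u-u_0)|+r_+^2|W-W_0|\le\omega(r):=C\Big(\min\{\epsilon_d,r_+^{-1/2}\}+(r_+/d)^{1/2}\Big).$$

*Proof.* Since $|u|\le1$, all derivatives of $u$ are bounded uniformly in $d$. Whenever a limit below is defined on a half-space, it satisfies the Neumann condition and we extend it by even reflection.

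**Step 1: proof of (a).** Let $v$ be a limit of translates of $u_d$, centred at points where $r\to\infty$, with $d\to\infty$. On larger and larger balls around these points, $U$ or $V$ is a Neumann solution of $(-\Delta-W)\varphi=0$ with a strict sign. Hence the form $Q_v$ is nonnegative on $C_c^\infty(\mathbb R^N)$.

Let $\eta$ be a cutoff at scale $R$. Testing $Q_v$ with $\eta$ gives $\int_{B_R}W_v\le CR^{N-2}$. The identity $|\nabla v|^2=W_v|v|^2-\frac12\Delta W_v$ then gives $\int_{B_R}|\nabla v|^2\le CR^{N-2}$. Since $\partial_jv$ solves the linearized equation,
$$2\int\eta^2(v\cdot\partial_jv)^2\le L_v(\eta\,\partial_jv)=\int|\nabla\eta|^2|\partial_jv|^2\le CR^{N-4}\to0 .$$
So $W_v$ is constant. It is therefore zero, and $v$ is constant.

**Step 2: $|\nabla u|\le C/r_+$ for $r\le d$.** Let $p$ be a point far from the axis. On $\Omega\cap B_{r(p)/2}(p)$ we may write $u=\rho e^{i\theta}$ with $|\theta|\le2\pi$, because $U$ or $V$ has a fixed sign there. With $q=1-\rho$,
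$$\operatorname{div}(\rho^2\nabla\theta)=0,\qquad-\Delta q+\rho(1+\rho)q=\rho|\nabla\theta|^2, \tag{5.1}$$
and both $\theta$ and $q$ satisfy the Neumann condition.

We need the following estimate. If $(-\Delta+a)\varphi=F$ in $\Omega\cap B_R(p)$, with $a\ge1$, $|\varphi|\le1$ and $\partial_n\varphi=0$ on $\partial\Omega$, then
$$\sup_{B_2(p)}|\varphi|\le C\sup_{B_R(p)}\big(e^{-|\,\cdot\,-p|/8}|F|\big)+Ce^{-R/8}. \tag{5.2}$$
It follows from the barrier $b=\exp(\frac18\sqrt{1+|\cdot-p|^2})$. Indeed $\Delta b\le b/2$, and $\partial_nb\ge0$ by convexity of $\Omega$.

Suppose that $\max_\Omega\big(\min(r,d)\,|\nabla u|\big)\to\infty$ along a sequence $d\to\infty$. Let $p$ be a maximum point, and put $\lambda=|\nabla u(p)|$ and $R=\frac12\min(r(p),d)$. Then $\lambda R\to\infty$, $|\nabla u|\le2\lambda$ on $B_R(p)$, and $\lambda\to0$ by (a). By (5.2) and local estimates, $|q|+|\nabla q|\le C\lambda^2$ on $B_{R/2}(p)$.

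Rescale around $p$ with unit length $1/\lambda$. Then $\rho\to1$ in $C^1_{\rm loc}$. By (5.1), a subsequence of $\theta$ converges in $C^1_{\rm loc}$ to a bounded entire harmonic function whose gradient has length $1$ at the origin. This is impossible.

**Step 3: the modulus.** Let $R_0$ be large and $R_0\le r\le d/2$. By (5.2), $q=O(r^{-2})$ in $C^{1,1/2}$ on unit balls. So $\rho$ is bounded in $C^{1,1/2}$ after rescaling a ball of radius $r/4$ to unit size. Schauder estimates give $|\nabla^2\theta|\le Cr^{-2}$.

Rewrite the equation for $q$ as
$$(-\Delta+2)q=F:=(1-q)|\nabla\theta|^2+3q^2-q^3,$$
where $|\nabla F|\le Cr^{-3}$. Applying (5.2) and Schauder estimates to $q-F(p)/2$, we get
$$|\nabla\rho|+|\nabla^2\rho|+\big|W-|\nabla\theta|^2\big|\le Cr^{-3}. \tag{5.3}$$

**Step 4: the phase.** Work in $\mathcal Q\cap\{R_0<r<\delta_1d\}$, with $\delta_1$ small and $\theta,\theta_0\in[0,\pi/2]$. The function $g=\theta-\theta_0$ is bounded and vanishes on $\{xy=0\}$. By (5.1) and (5.3), $|\Delta g|+|\nabla\Delta g|\le Cr^{-4}$.

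For $N=3$, we have $\partial_ng=-n_y(y)\,x/r^2$ on the wall, where $n_y=O(|y|/d)$ is the $y$-component of the normal. Let $\sigma$ be the distance to the wall, and put
$$g_1=n_y(y)\,xr^{-2}\,\sigma\chi(\sigma/r).$$
Then $g-g_1$ satisfies the Neumann condition and vanishes on $\{xy=0\}$. Also $|g_1|\le Cr/d$ and $|\Delta g_1|\le C/(dr)$. Consider the barrier
$$B=\big(r^{-1/2}+(r/d)^{1/2}\big)\cos(\theta_0-\pi/4)\,e^{C_1z^2/d^2}.$$
For $C_1$ large, $\partial_nB\ge0$ on the wall. For $\delta_1$ small, $-\Delta B\ge B/(2r^2)$. Finally, $B$ is bounded below on $\{r=R_0\}$ and on $\{r=\delta_1d\}$. The maximum principle gives $|g-g_1|\le CB$. For $N=2$ the same argument works without $g_1$ and the exponential factor.

Extend $g$ oddly across $\{x=0\}$ and $\{y=0\}$. Schauder estimates on rescaled balls give, for $2R_0\le r\le\delta_1d/2$,
$$r^j|\nabla^jg|\le C\big(r^{-1/2}+(r/d)^{1/2}\big),\qquad j\le2.$$
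Together with (5.3), this proves (b) with $r_+^{-1/2}$ in place of the minimum.

**Step 5: the core.** It remains to show that $u-u_0\to0$ in $C^2(\{r\le R\})$ for each fixed $R$. Let $v=\tilde U+i\tilde V$ be a limit of translates of $u_d$ along the axis. It inherits the parity and sign properties in $x$ and $y$, and satisfies $|v-u_0|\le Cr_+^{-1/2}$. By Hopf's lemma, $\alpha=\log(\tilde U/U_0)$ and $\beta=\log(\tilde V/V_0)$ are smooth on $\mathbb R^N$.

Following Brezis and Oswald [13], put $\mathbf F=(\tilde U^2-U_0^2)\nabla\alpha+(\tilde V^2-V_0^2)\nabla\beta$. Then
$$\operatorname{div}\mathbf F=(\tilde U^2+U_0^2)|\nabla\alpha|^2+(\tilde V^2+V_0^2)|\nabla\beta|^2+(|v|^2-f^2)^2=:\mathcal D,$$
and $|\mathbf F|\le C|v-u_0|\mathcal D^{1/2}$. For a cutoff $\eta$ at scale $R$, the integral $\int|\nabla\eta|^2|v-u_0|^2$ is bounded, because $N\le3$. Therefore
$$\int\eta^2\mathcal D\le C\Big(\int_{\operatorname{supp}\nabla\eta}\eta^2\mathcal D\Big)^{1/2}.$$
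As in the Liouville argument of [14], this shows first that $\mathcal D\in L^1$, and then that $\mathcal D=0$. So $\alpha$ and $\beta$ are constant, and $v=u_0$. ∎

## 6. Coercivity in a wide channel

Put $\Lambda=\pi\log d$, and let $\delta>0$ be small. In this section $o(1)$ refers to $d\to\infty$ with $\delta$ fixed. Constants without a subscript are independent of $d$ and $\delta$. The letter $\epsilon$ denotes any quantity bounded by $C\delta^{1/2}+o(1)$. By Proposition 5.1,
$$\sup_{r\le2\delta d}\omega+\int_{r\le2\delta d}\omega\,r_+^{-2}\,dx\,dy\le\epsilon . \tag{6.1}$$

### 6.1 Away from the vortex line

**Lemma 6.1.** There are $R_1,c,C>0$ such that, for large $d$ and every $v\in\mathrm{IV}$ compactly supported in $\{r\ge R_1\}$,
$$L(v)\ge c\int|\nabla(v/u)|^2+(u\cdot v)^2+\frac{|v|^2}{r^2},\qquad\ell(v)^2\le Cd^{N-1}L(v).$$
The first inequality also holds for $u_0$ in $\mathbb R^2$.

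*Proof.* Write $v=u(a+ib)$, $\rho=|u|$ and $j=u\times\nabla u$. Since $\operatorname{div}j=0$ and $j\cdot n=0$,
$$L(v)=\int\rho^2(|\nabla a|^2+|\nabla b|^2)+2\rho^4a^2+4a\,j\cdot\nabla b .$$
By Proposition 5.1(a), this is at least $\frac12\int(|\nabla a|^2+|\nabla b|^2+a^2)$ if $R_1$ and $d$ are large. The function $b$ is odd in $x$, so Hardy's inequality gives $\int b^2/r^2\le4\int b_x^2$. This proves the first inequality.

Next, $v\times u_x=aj_1+\frac12bW_x$, so $\ell(v)=\int(aj_1-\frac12b_xW)$. The second inequality follows from $E(u)\le E(T)\le Cd^{N-1}$. ∎

### 6.2 Slices

Let $L_0$ be the Hessian at $u_0$ in $\mathbb R^2$. Put $h_0=\partial_yu_0$ and $Z=h_0\mathbf 1_{r<1}$. The next lemma is a quantitative form of the known stability of $u_0$ [15].

**Lemma 6.2.** If $v\in H^1(\mathbb R^2)$ has compact support and the parities of IV, and if $\int v\cdot Z=0$, then
$$L_0(v)\ge c\int|\nabla v|^2+r_+^{-2}|v|^2+(u_0\cdot v)^2 .$$

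*Proof.* Write $h_0=p_1+ip_2$. In the open quadrant $p_1<0<p_2$. Substituting $v_j=p_j\,(v_j/p_j)$ and using the equation for $h_0$ gives
$$L_0(v)\ge4\int_{x,y>0}\ \sum_jp_j^2\Big|\nabla\frac{v_j}{p_j}\Big|^2+2U_0V_0|p_1p_2|\Big(\frac{v_1}{p_1}-\frac{v_2}{p_2}\Big)^2 .$$
This is an identity when $v_1$ vanishes near the axes. The general case follows by density and Fatou's lemma.

Suppose that $L_0(v_n)\to0$ while the integral in the statement equals $1$. By the last inequality, every weak limit is a multiple of $h_0$. By orthogonality it is zero, so $v_n\to0$ in $L^2_{\rm loc}$.

Take a partition $\eta_1^2+\eta_2^2=1$, with $\eta_1$ radial, compactly supported and equal to $1$ for $r\le R_1$. Then
$$L_0(v_n)=\|\nabla(\eta_1v_n)\|_2^2+L_0(\eta_2v_n)+o(1).$$
By Lemma 6.1, this contradicts the normalization. ∎

For $N=3$, the wall near the ends of the vortex line is $z=\pm dJ(y)$, where
$$J=1-O(y^2/d^2)\le1,\qquad dJ'=O(|y|/d),\qquad dJ''=-k/d+O(y^2/d^3).$$
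In the coordinates $(x,y,s)$ with $z=sJ(y)$, the tube $\Omega\cap\{r<2\delta d\}$ is the product of a disc and $\{|s|<d\}$. Let $\nabla'$ be the gradient in $(x,y)$ at fixed $s$. On each slice put
$$\|v\|_s^2=\int\big(|\nabla'v|^2+r_+^{-2}|v|^2+(u\cdot v)^2\big)\,dx\,dy .$$
For $N=2$ there is a single slice, and $J=1$.

There is $\kappa>0$ such that, for small $\delta$ and large $d$,
$$\int(|\nabla'v|^2+v\cdot Mv)\,J\,dx\,dy\ge\kappa\|v\|_s^2 \tag{6.2}$$
whenever $v$ has the parities of IV, is supported in $\{r\le2\delta d\}$, and is orthogonal to $Z$ on the slice.

To see this, apply Lemma 6.2 to $e^{-ig}v$, where $g=(1-\chi(r))\arg(u/u_0)$. We have $|\nabla'g|\le C\omega/r_+$ and $|W-W_0|\le\omega/r_+^2$. Moreover $e^{-ig}u$ equals $(|u|/f)\,u_0$ for $r\ge2$, and equals $u_0+O(\omega)$ for $r\le2$. So all errors are at most $\epsilon\|v\|_s^2$.

### 6.3 The tube

Let $w\in\mathrm{IV}^\pm$ be supported in $\{r\le\delta d\}$. Put $h=u_y$ and $\chi_\delta=\chi(r/(\delta d))$, and decompose
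$$w=\tau h+v,\qquad\tau=\xi(s)\chi_\delta,\qquad\xi(s)=\frac{\int w\cdot Z\,dx\,dy}{\int h\cdot Z\,dx\,dy}.$$
The denominator is bounded below, and (6.2) applies to $v$ on every slice.

Since $\mathcal Lh=0$ in $\Omega$, integration by parts gives the exact identity
$$L(w)=\int\sum_j|h\,\partial_j\tau+\partial_jv|^2+v\cdot Mv-2(\nabla\tau\cdot\nabla h)\cdot v\ +\int_{\partial\Omega}(\tau^2h+2\tau v)\cdot\partial_nh . \tag{6.3}$$

For $N=3$, put $\|v\|^2=\int_0^d\|v\|_s^2\,ds$. For $N=2$, $\xi$ is a number and $\|v\|$ is the slice norm. In both cases put
$$\Theta=\Lambda d^{N-4}\|\xi\|_\infty^2 .$$

**Proposition 6.3.** Assume one of the following:

- $N=2$;
- $N=3$, $w\in\mathrm{IV}^+$ and $k\le1$;
- $N=3$, $w\in\mathrm{IV}^-$ and $k<1$.

If $\delta$ is small and $d$ is large, then
$$L(w)+C\Lambda d^{-N}\ell(w)^2\ge c\,(\|v\|^2+\Theta).$$

*Proof.* We first treat $N=3$. By parity it suffices to integrate over $0<s<d$. Put
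$$G=h\tau_z+v_z,\qquad\mathcal A=\|v\|^2+\|G\|_2^2,\qquad\bar\xi=\frac1d\int_0^d\xi\,ds .$$
Then
$$JG=\xi'\chi_\delta h+v_s . \tag{6.4}$$
Pair this with $Z$ on each slice. Since $\int v_s\cdot Z\,dx\,dy=0$, we get
$$\|\xi'\|_2\le C\|G\|_2 . \tag{6.5}$$

**Step 1: line tension.** Let $\beta$ be a function on $(0,d)$ whose supremum norm and total variation are at most $2$. We claim that
$$\Lambda^{1/2}\Big|\int_0^d\beta\xi'\Big|\le\|\beta\|_2\|G\|_2+o(1)\,(d\mathcal A)^{1/2}. \tag{6.6}$$
Cutting off and mollifying at scale $d/\Lambda^2$ gives $\tilde\beta\in H^1_0(0,d)$ with
$$\|\beta-\tilde\beta\|_2\le Cd^{1/2}/\Lambda,\qquad\|\tilde\beta'\|_2\le C\Lambda d^{-1/2}.$$
Let $\Lambda_1=\int_{r<d/\Lambda}|h_0|^2\,dx\,dy=(1+o(1))\Lambda$. By (6.1), on every slice,
$$\int_{r<d/\Lambda}h\cdot h_0\,dx\,dy=\Lambda_1+O(1).$$
Multiply (6.4) by $\tilde\beta h_0$ and integrate over $\{r<d/\Lambda\}$, where $\chi_\delta=1$. Integrate the term with $v_s$ by parts in $s$. Since $|h_0|\le C/r_+$, we obtain
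$$\Lambda_1\Big|\int\tilde\beta\xi'\Big|\le\Lambda_1^{1/2}\|\tilde\beta\|_2\|G\|_2+C\frac d\Lambda\|\tilde\beta'\|_2\|v\|+C\|\tilde\beta\|_2\|\xi'\|_2 .$$
The last two terms are $O((d\mathcal A)^{1/2})$. Divide by $\Lambda_1^{1/2}$, and use (6.5) to replace $\tilde\beta$ by $\beta$. This gives (6.6).

For $\beta=s/d-\mathbf 1_{s>s_0}$ we have $\int\beta\xi'=\xi(s_0)-\bar\xi$ and $\|\beta\|_2^2\le d/3$. Using $(a+b)^2\le\frac32a^2+3b^2$, we obtain
$$\Theta\le\tfrac12\|G\|_2^2+3\Lambda\bar\xi^2/d+o(1)\mathcal A . \tag{6.7}$$
If $w\in\mathrm{IV}^-$, then $\xi(0)=0$, and the choice $\beta=\mathbf 1_{s<s_0}$ gives
$$\Theta\le\|G\|_2^2+o(1)\mathcal A . \tag{6.8}$$

**Step 2: the interior terms in (6.3).** We have $\partial_y=\partial_y'-sJ'\partial_z$, with $|sJ'|\le Cr/d$. So the three components of $h\nabla\tau+\nabla v$ are
$$\partial_xv+\xi h\,\partial_x\chi_\delta,\qquad\partial_y'v+\xi h\,\partial_y\chi_\delta-sJ'G,\qquad G .$$
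Also
$$\nabla\tau\cdot\nabla h=\xi\,\nabla\chi_\delta\cdot\nabla h+\xi'\chi_\delta J^{-1}(h_z-sJ'h_y).$$
By Proposition 5.1, $|h_z-sJ'h_y|\le C\omega/r_+^2$. By (6.1) and (6.5), the part containing $\xi'$ therefore contributes at most $\epsilon\mathcal A$. The terms containing $\nabla\chi_\delta$ are controlled by
$$\int|\nabla\chi_\delta|^2(|h|^2+r_+^2|\nabla h|^2)\,dx\,dy\le C(\delta d)^{-2}.$$
By (6.2) and Young's inequality, the interior terms are at least
$$\|G\|_2^2+\tfrac\kappa2\|v\|^2-\epsilon\mathcal A-C_\delta\|\xi\|_\infty^2/d .$$
The last term is $o(1)\Theta$.

**Step 3: the wall.** The Neumann condition reads $u_z-dJ'u_y=0$ on $z=dJ(y)$. Differentiating along the wall gives
$$h_z-dJ'h_y=dJ''h-dJ'u_{zz}+(dJ')^2u_{yz}=-\frac kd\,h+O\Big(\frac{\omega}{d\,r_+}\Big).$$
The left side, multiplied by $dx\,dy$, equals $\partial_nh$ times the area element. Since $\int\chi_\delta^2|h|^2dx\,dy=(1+o(1))\Lambda$, we get
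$$\int_{s=d}\tau^2h\cdot\partial_nh=-(k+o(1))\,\Lambda\,\xi(d)^2/d . \tag{6.9}$$

For the cross term, use the one-dimensional trace inequality
$$|v(x,y,d)|^2\le C\int_{d-r_+}^d\big(r_+^{-1}|v|^2+r_+|v_s|^2\big)\,ds .$$
By (6.4), $|v_s|\le|G|+C|\xi'|/r_+$. Integrating over $r<2\delta d$ and using (6.5) yields $\int_{s=d}|v|^2\le C\delta d\,\mathcal A$. Hence
$$\Big|\int_{s=d}\tau v\cdot\partial_nh\Big|\le C\|\xi\|_\infty d^{-1}\Lambda^{1/2}(\delta d\mathcal A)^{1/2}=C(\delta\,\Theta\mathcal A)^{1/2}.$$

Combining Steps 2 and 3,
$$\tfrac12L(w)\ge\|G\|_2^2+\tfrac\kappa2\|v\|^2-k\Theta-\epsilon(\mathcal A+\Theta).$$
If $w\in\mathrm{IV}^-$ and $k<1$, the proposition follows from (6.8). If $w\in\mathrm{IV}^+$ and $k\le1$, then (6.7) gives
$$L(w)\ge c(\|v\|^2+\Theta)-C\Lambda\bar\xi^2/d . \tag{6.10}$$

**Step 4: the momentum.** We have $\int_{\mathbb R^2}h_0\times\partial_xu_0=-\pi$. By (6.1), on each slice,
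$$\int\chi_\delta\,h\times u_x\,J\,dx\,dy=-\pi+O(\epsilon).$$
The formula for $v\times u_x$ in Lemma 6.1, together with Proposition 5.1, gives
$$|v\times u_x|\le C\big(|u\cdot v|/r_++|v|/r_+^2\big).$$
Thus, for $w\in\mathrm{IV}^+$,
$$\tfrac12\ell(w)=-\pi d\,\bar\xi+O(\epsilon d\|\xi\|_\infty)+O\big((d\Lambda)^{1/2}\|v\|\big).$$
It follows that
$$\Lambda\bar\xi^2/d\le C\Lambda d^{-3}\ell(w)^2+C\epsilon^2\Theta+C\Lambda^2d^{-2}\|v\|^2 .$$
Inserting this in (6.10) completes the proof for $N=3$.

For $N=2$, the tube does not meet the wall. Step 2 gives $L(w)\ge\frac\kappa2\|v\|^2-o(1)\Theta$. Step 4 gives $|\xi|\le C|\ell(w)|+C\Lambda^{1/2}\|v\|$, so $\Theta\le C\Lambda d^{-2}\ell(w)^2+o(1)\|v\|^2$. The conclusion follows. ∎

### 6.4 Proof of Theorem 1(a)

Fix $\delta$ as in Proposition 6.3, and let $0<\delta'<\delta$. Let $\Phi(r)$ equal $0$ for $r\le\delta'd$, equal $\pi/2$ for $r\ge\delta d$, and be affine in $\log r$ in between.

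Let $w$ be compactly supported and belong to a class covered by Proposition 6.3. Put $w^{\rm in}=w\cos\Phi$ and $w^{\rm out}=w\sin\Phi$. Then
$$L(w)=L(w^{\rm in})+L(w^{\rm out})-\frac{\pi^2}{4\log^2(\delta/\delta')}\int_{\delta'd<r<\delta d}\frac{|w^{\rm in}|^2+|w^{\rm out}|^2}{r^2}.$$
Decompose $w^{\rm in}$ as in §6.3. By Lemma 6.1, the last integral is at most
$$C\|v\|^2+C(\delta'^2\Lambda)^{-1}\Theta+CL(w^{\rm out}),$$
with $C$ independent of $\delta'$. The same lemma gives
$$\Lambda d^{-N}\ell(w^{\rm in})^2\le2\Lambda d^{-N}\ell(w)^2+C\Lambda d^{-1}L(w^{\rm out}).$$
Choose $\delta'$ small, and then $d$ large. Proposition 6.3 yields
$$L(w)+C\Lambda d^{-N}\ell(w)^2\ge c\big(\|v\|^2+\Theta+L(w^{\rm out})\big)\ge c_d\int\frac{|w|^2}{r_+^2}.$$

By density, the inequality between the first and last expressions holds on the whole class. This proves (4.1), and also positivity on $\mathrm{IV}^-$ when $k<1$. For the disc, $k=1$, and $\mathrm{IV}^-$ is covered by Proposition 4.1. So (H) holds in all cases, and Proposition 3.1 applies. ∎

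### 6.5 Proof of Theorem 1(b)

Take $w=s\chi_\delta h\in\mathrm{IV}^-$. By (6.3) with $v=0$, and by (6.9),
$$\tfrac12L(w)=(1-k+o(1))\Lambda d<0 .$$
On functions odd in $z$, the norm of $X$ is equivalent to the $H^1$ norm. By Proposition 4.1, $L$ is positive on $\mathrm{III}^-\setminus\{0\}$, and $\mathrm{III}^-=i\,\mathrm{IV}^-$. Since $L$ is a compact perturbation of a coercive form, it is coercive on $\mathrm{III}^-$. Apply Lemma 3.2 with $Y=\mathrm{IV}^-$. ∎

## 7. The black soliton

Let $E_1$ be the energy on the line, and put $e_*=E_1(T)=2\sqrt2/3$. We use Keller's sharp inequality [16]: for real $q\in L^2(\mathbb R)$ and $g\in H^1(\mathbb R)$,
$$\int g'^2-qg^2\ge-\Big(\frac3{16}\int q^2\Big)^{2/3}\int g^2 . \tag{7.1}$$
The constant on the right equals $\frac12$ when $\int q^2=2e_*$.

The next lemma follows from the one-dimensional theory of [5]. We recall the argument.

**Lemma 7.1.** Every finite-energy map $\zeta$ on $\mathbb R$ satisfies
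$$e_*-E_1(\zeta)\le\sqrt2\,\pi^{-2}\,|P(\zeta)-\pi|^2 .$$
If $\limsup E_1(\zeta_n)\le e_*$ and $P(\zeta_n)\to\pi$, then $\inf|\zeta_n|\to0$.

*Proof.* Let $a=\inf|\zeta|\in[0,1]$. If $a=0$, then $E_1(\zeta)\ge e_*$. Otherwise write $\zeta=\rho e^{i\theta}$, so that $P(\zeta)$ is represented by $\tilde P=\int(\rho^2-1)\theta'$. Put
$$p(a)=4\int_a^1\sqrt{1-t^2}\,dt,\qquad e(a)=e_*(1-a^2)^{3/2}.$$
Completing the square in $\theta'$ gives
$$E_1(\zeta)-\frac a{\sqrt2}|\tilde P|\ge\int\frac{\rho'^2}2+\frac{(1-\rho^2)^2}4\Big(1-\frac{a^2}{\rho^2}\Big)\ge\sqrt2\int_a^1(1-\rho^2)\sqrt{1-\frac{a^2}{\rho^2}}\,d\rho=e(a)-\frac a{\sqrt2}\,p(a).$$
The curve $a\mapsto(p(a),e(a))$ is the graph of a strictly concave increasing function on $[0,\pi]$, with slope $a/\sqrt2$. We have shown that the point $(|\tilde P|,E_1(\zeta))$ lies above the tangent at $p(a)$. Strict concavity gives the second assertion.

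If $|\tilde P|\ge\pi$, concavity gives $E_1(\zeta)\ge e_*$. If $|\tilde P|=p(b)$, it gives $E_1(\zeta)\ge e(b)\ge e_*-\sqrt2b^2$. Since $\pi-p(b)\ge\pi b$, the first assertion follows. ∎

For $\psi=\zeta+\phi$ as in Section 2, put
$$m=\langle|\phi|^2\rangle,\qquad g=\sqrt m,\qquad j=\langle\phi\times\phi_x\rangle,\qquad\sigma=\langle1-|\psi|^2\rangle,\qquad q=\sigma+m/2 .$$
By Cauchy–Schwarz, and because $\sigma=1-|\zeta|^2-m\le1-m$,
$$\langle|\phi_x|^2\rangle\ge g'^2+j^2/m,\qquad q^2\le\sigma^2+m . \tag{7.2}$$
Here $j^2/m$ is taken to be zero where $m=0$.

### Proof of Theorem 2(a)

Since $P$ is conserved and $E(\psi(t))\le E(\psi(0))$, it suffices to prove that
$$P(\psi_n)\to\pi,\quad\limsup E(\psi_n)\le E(T)\quad\Longrightarrow\quad\operatorname{dist}(\psi_n,T)\to0 .$$
We drop the index $n$ when possible. By Jensen's inequality and $\mu\ge\frac12$,
$$E(\psi)/|S|\ge A+B,\qquad A=\tfrac12\int\langle|\psi_x|^2\rangle,\quad B=\tfrac14\int(\sigma^2+m).$$
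Both $A$ and $B$ are positive, since otherwise $P=0$. Dilate $x$ so that $A=B$. This does not increase $A+B$, and it changes neither $P$ nor $\inf|\zeta|$. After the dilation,
$$\int q^2\le\int(\sigma^2+m)=2(A+B)\le2e_*+o(1).$$
A direct expansion, followed by (7.2) and (7.1), gives
$$A+B=E_1(\zeta)+\tfrac12\int\Big(\langle|\phi_x|^2\rangle-qm+\frac m2\Big)\ge E_1(\zeta)+\tfrac12\int\frac{j^2}m-o(1).$$
Now $P(\psi)-P(\zeta)=\int j$. By Cauchy–Schwarz and Lemma 7.1,
$$|P(\zeta)-\pi|^2\le\int m\int\frac{j^2}m+o(1)\le4e_*\big(e_*-E_1(\zeta)\big)+o(1)\le\frac{16}{3\pi^2}|P(\zeta)-\pi|^2+o(1).$$
Since $16<3\pi^2$, we get $P(\zeta_n)\to\pi$. Lemma 7.1 then gives $\inf|\zeta_n|\to0$.

Return to the undilated sequence, and translate it so that $\zeta_n(0)\to0$. By Lemma 2.1, a subsequence converges locally to a map equal to $c_\pm T$ on $\{\pm x>0\}$. By (2.2), it converges for $D$. The limit therefore has momentum $\pi$, which forces $c_+=c_-$. ∎

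### Proof of Theorem 2(b)

Let $\varphi_1$ be a real Neumann eigenfunction of $S$ with eigenvalue $\mu<\frac12$, and put $w=i\operatorname{sech}(x/\sqrt2)\,\varphi_1$. Then $L(w)=(\mu-\frac12)\|w\|_2^2<0$, and $P(T+\varepsilon w)=\pi$ for all real $\varepsilon$. So $T$ is not a minimizer. Linear instability follows from Lemma 3.2 with $Y=\{ia(x)\varphi_1:a\in H^1(\mathbb R;\mathbb R)\}$. ∎

### Proof of Theorem 2(c)

Let $\psi$ be a stationary solution with $E(\psi)\le E(T)$, and put $W=1-|\psi|^2$. The solution is smooth, and $|\psi|\le1$ by Kato's inequality.

The quantity $\langle|\psi_x|^2-|\psi_y|^2-W^2/2\rangle$ is constant in $x$ and integrable, so it vanishes. Hence
$$e_*\ge\frac{E(\psi)}{|S|}=\int\langle|\psi_y|^2+W^2/2\rangle\ge\tfrac12\int(m+\sigma^2).$$
By (7.2), $\int q^2\le2e_*$.

Put $\tilde W=W-\sigma=-2\zeta\cdot\phi-(|\phi|^2-m)$. Testing the equation with $\phi$ gives
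$$\int\langle|\nabla\phi|^2\rangle=\int\Big(\sigma m+\tfrac12\big\langle\tilde W(|\phi|^2-m)-\tilde W^2\big\rangle\Big)\le\int\Big(\sigma m+\tfrac18\big(\langle|\phi|^4\rangle-m^2\big)\Big).$$
Expand $\phi=\sqrt2\sum_{n\ge1}a_n(x)\cos\frac{n\pi(y+d)}{2d}$, and put $b=\sum(n^2-1)|a_n|^2$. Then $\langle|\phi_y|^2\rangle\ge(m+b)/2$.

Since $\sum_{n\ge2}(n^2-1)^{-1}=\frac34$, we have $\sup_y|\phi|^2\le4m+3b$. As $m\le1$, it follows that $\langle|\phi|^4\rangle-m^2\le3m^2+3b$. Therefore
$$\int\Big(g'^2-qg^2+\tfrac12g^2\Big)\le-\tfrac18\int(m^2+b).$$
The left side is nonnegative by (7.1). So $\phi=0$, and $\psi$ depends only on $x$. The nonconstant finite-energy stationary solutions on the line are exactly the maps $e^{i\alpha}T(\cdot-a)$. ∎
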